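\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of path-by-path regularisation\\ by multiplicative fractional noise}
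\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dareiotis and Gerencs\'er on equations with drift in $\cC^\alpha$ and elliptic multiplicative fractional Brownian noise. The theorem asserts strong existence and path-by-path uniqueness for $H\in(1/3,\infty)\setminus\N$ and $\alpha>(1-1/(2H))\vee0$, and weak existence for $H\in(1/3,1/2]$ and $\alpha>1/2-1/(2H)$. All cases follow from one averaging estimate, obtained by applying the Azuma--Hoeffding inequality to each frequency block separately. The proof needs no stochastic sewing, stopping times, Malliavin calculus, or semiflow.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Introduction}

Adding a fractional Brownian path to an ill-posed differential equation can make it well-posed, and there is by now a detailed theory of this effect, see e.g.\ \cite{NO02,CG16,Le20,Ger23,GG25,BLM26}. Multiplicative noise is harder to handle. Consider
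\begin{equation}\label{eq:main}
X_t=x_0+\int_{s_0}^t b(X_r)\,dr+\int_{s_0}^t\sigma(X_r)\,dB^H_r,\qquad t\in[s_0,1],
\end{equation}
where $B^H$ is a fractional Brownian motion in $\R^{d_0}$, $b:\R^d\to\R^d$, and $\sigma:\R^d\to\R^{d\times d_0}$. The last integral is classical for $H>1$, a Young integral for $H\in(1/2,1)$, and a rough integral for $H\in(1/3,1/2]$. It is thus controlled by pathwise estimates, whereas an irregular drift can only be controlled by probabilistic ones. Dareiotis and Gerencs\'er \cite{DG24} combined the two and obtained the following result, made precise in Theorems \ref{thm:strong} and \ref{thm:weak}.

\begin{theorem}\label{thm:informal}
Let $b\in\cC^\alpha$ and let $\sigma$ be uniformly elliptic. Equation \eqref{eq:main} has a strong solution, which is path-by-path unique, whenever $H\in(1/3,\infty)\setminus\N$, $\alpha>(1-1/(2H))\vee0$, and $\sigma\in\cC^{\lfloor1/H\rfloor+1}$. It has a weak solution whenever $H\in(1/3,1/2]$, $\alpha>1/2-1/(2H)$, and $\sigma\in\cC^2$.
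\end{theorem}

The proof in \cite{DG24} uses four stochastic sewing arguments, one for each regime and one for weak existence. In the strong case they give moment estimates for differences of stopped solutions. These are used to build an almost Lipschitz semiflow, to which the argument of Shaposhnikov \cite{Sha16} is applied. Other works go further in particular directions. Rough equations with irregular, and even distributional, drift are treated by Malliavin calculus in \cite{CD22,DGLL24}, driftless equations with less regular $\sigma$ in \cite{MM23}, and the Brownian case with integrable drift, by parabolic regularity theory, in \cite{HL26}. We do not recover these extensions. Our aim is an elementary proof of Theorem \ref{thm:informal} in its whole range, and it rests on two observations.

The first concerns integrals $\int\nabla b(X_r)\,dr$ along an adapted solution. The block of $\nabla b$ at frequency $2^k$ has size $2^{k(1-\alpha)}$. In this block we replace $X_r$ by a conditionally Gaussian prediction made at time $r-\eps$, with $\eps$ slightly larger than $2^{-k/H}$. The replacement costs $2^{k(2-\alpha)}\eps^\theta$, where $\theta\approx(2H)\wedge(1+\alpha H)$. This is a \emph{pathwise} bound, so nothing has to be localised. What remains is a \emph{bounded} process whose conditional mean at lag $\eps$ is negligible, so its integral has Gaussian tails at the scale $2^{k(1-\alpha)}\eps^{1/2}$. Both contributions are summable in $k$ precisely when $\alpha>(1-1/(2H))\vee0$.

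The second is that Gaussian tails make a semiflow unnecessary. We mollify $b$ at scale $2^{-n}$ and solve the resulting equation from each point of a space-time grid. By a union bound, all these reference solutions satisfy the averaging estimate with a constant of order $\sqrt n$. A deterministic Gronwall argument then shows that every solution of \eqref{eq:main}, adapted or not, is within $2^{-cn}$ of a reference solution that depends only on $(s_0,x_0)$. This gives uniqueness and adaptedness at the same time.

The ingredients are not new. Freezing the coefficients at a lag adapted to the spatial scale is the method of Fournier and Printems \cite{FP10} and Debussche and Romito \cite{DR14} for the existence of densities, see also \cite{Rom18} and, for additive Volterra noise, \cite{OT18}. Union bounds over grids, martingale estimates for averaged fields, and the comparison of an arbitrary solution with an adapted one go back to Davie \cite{Dav07} and Catellier and Gubinelli \cite{CG16}. Higher order predictions for $H>1$ appear in \cite{Ger23,DG24}, and our deterministic rough path estimates are standard ones in the style of \cite{Dav08,FH20}. The contribution of this note is the way these are combined.

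\subsection{Setup}

\emph{Probabilistic setup}. Let $(\Omega,\cF,\P)$ carry a complete filtration $(\cF_t)_{t\in\R}$ and a two-sided Wiener process $W$ in $\R^{d_0}$ with respect to it. For $t\in[0,1]$ put
\[
B^H_t=\int_{-\infty}^0\big((t-v)^{H-1/2}-(-v)^{H-1/2}\big)\,dW_v+\int_0^t(t-v)^{H-1/2}\,dW_v
\]
if $H\in(0,1)$, and $B^H_t=\int_0^tB^{H-1}_v\,dv$ if $H\in(1,\infty)\setminus\N$. We write $B=B^H$ and $\E^u=\E(\,\cdot\,|\cF_u)$. For $0\le u\le r$, the difference $B_r-\E^uB_r$ is a constant multiple of $\int_u^r(r-v)^{H-1/2}dW_v$. Hence, with some $c_H>0$,
\begin{equation}\label{eq:LND}
B_r-\E^uB_r\text{ is independent of $\cF_u$ and has law }\mathcal N\big(0,c_H(r-u)^{2H}\I\big).
\end{equation}

\emph{Function spaces}. For non-integer $\alpha>0$, $\cC^\alpha$ is the usual space of bounded H\"older functions. For $k=0,1,2,\dots$, $\cC^k$ consists of the functions whose weak derivatives of orders $0,\dots,k$ are bounded, and \emph{smooth} means belonging to every $\cC^k$. Let $f=\sum_{k\ge0}f_k$ be the Littlewood--Paley decomposition, with $f_0$ the low frequency part. For $\nu>0$ the space $\cC^{-\nu}$ is normed by $\sup_k2^{-k\nu}\|f_k\|_\infty$. Convolution with $\mathcal N(0,\tau\I)$ is denoted by $\cP_\tau$.

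For a function $F$ of two times and an interval $I$, let
\[
[F]_{\eta,I}=\sup_{s<t\in I}\frac{|F_{s,t}|}{|t-s|^\eta},\qquad \delta F_{s,u,t}=F_{s,t}-F_{s,u}-F_{u,t}.
\]
We apply this to a path $X$ through its increments $X_{s,t}=X_t-X_s$, and omit $I$ when it is the whole domain.

\emph{Integration}. For $H>1$ we have $dB_r=\dot B_r\,dr$. For $H\in(1/2,1)$ we use Young's integral, which for $\eta+\eta'>1$ satisfies
\begin{equation}\label{eq:Young}
\Big|\int_s^tF_r\,dB_r-F_sB_{s,t}\Big|\le N(\eta+\eta')\,[F]_{\eta,[s,t]}[B]_{\eta'}|t-s|^{\eta+\eta'}.
\end{equation}
For $H\in(1/3,1/2]$ we are given a lift of $B$, that is, a function $\bB$ with $\delta\bB_{s,u,t}=B_{s,u}\otimes B_{u,t}$. Let $\Omega_H$ be the event that $B\in\cC^\eta$ for all $\eta<H$ and, if $H\le1/2$, also $[\bB]_{2\eta}<\infty$ for all $\eta<H$. In the rough case set $\sigma_2=\nabla\sigma\,\sigma$ and, for a path $X$,
\begin{equation}\label{eq:RA}
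R_{s,t}=X_{s,t}-\sigma(X_s)B_{s,t},\qquad A_{s,t}=\sigma(X_s)B_{s,t}+\sigma_2(X_s)\bB_{s,t}.
\end{equation}
We call $X$ \emph{controlled} if $[R]_\eta<\infty$ for some $\eta>1-H$. In the notation of \cite{DG24} this means $(X,\sigma(X))\in\mathcal D^\eta_B$ for some $\eta>1-H$. On $\Omega_H$, for $\sigma\in\cC^2$ and controlled $X$, the rough integral $\int_s^t\sigma(X_r)\,dB_r$ is the limit of the Riemann sums of $A$. It differs from $A_{s,t}$ by $O(|t-s|^\mu)$ for some $\mu>1$, see \cite[Chapter 4]{FH20}.

\emph{Conventions}. Constants $N$ and $c>0$ are deterministic. They depend only on the dimensions, the exponents, and the bounds assumed on the coefficients. Once an exponent $\beta<H$ has been fixed, $K=K(\omega)$ denotes the least integer above $\|B\|_{\cC^\beta}$, or above $\|B\|_{\cC^\beta}+[\bB]_{2\beta}$ if $H\le1/2$. Constants $C\geq1$ and $h_0>0$ may depend on $K$ as well, but on $\omega$ in no other way. All constants may change from line to line.

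\subsection{Main results}

\begin{assumption}[$\mathbf A$]
\emph{(i)} We have $H\in(1/3,\infty)\setminus\N$ and $\alpha>(1-1/(2H))\vee0$. For some $M,\lambda>0$ we have $\|b\|_{\cC^\alpha}\le M$, $\|\sigma\|_{\cC^{\lfloor1/H\rfloor+1}}\le M$, and $\sigma\sigma^\top\succeq\lambda\I$.

\emph{(ii)} If $H\le1/2$, each $\bB_{s,t}$ is $\cF_t$-measurable and $\P(\Omega_H)=1$.
\end{assumption}

The Gaussian lift \cite[Chapter 10]{FH20} satisfies (ii), but the lift may be any other one, and no moments of it are required.

\begin{definition}
For $\omega\in\Omega_H$, a \emph{solution} is a continuous path $X:[s_0,1]\to\R^d$ satisfying \eqref{eq:main}. It is required to lie in $\cC^\eta$ for some $\eta>1-H$ if $H\in(1/2,1)$, and to be controlled if $H\le1/2$. A \emph{strong solution} is an adapted process almost all of whose paths are solutions.
\end{definition}

We take the case of smooth drift as known. If $b$ is smooth, $\sigma\in\cC^{\lfloor1/H\rfloor+1}$, and $\mathbf A$(ii) holds, then \eqref{eq:main} has exactly one solution for each $\omega\in\Omega_H$. This solution is adapted, being the limit of an Euler type scheme. For $H<1$ see \cite[Sections 2 and 3]{Dav08}, with time added as a component of the driver.

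\begin{theorem}\label{thm:strong}
Under Assumption $\mathbf A$ there is an event $\widehat\Omega\subset\Omega_H$ of probability one such that \eqref{eq:main} has exactly one solution for every $\omega\in\widehat\Omega$, $s_0\in[0,1)$, and $x_0\in\R^d$. For each $(s_0,x_0)$ these solutions form a strong solution.
\end{theorem}

\begin{theorem}\label{thm:weak}
Let $H\in(1/3,1/2]$, $\alpha>1/2-1/(2H)$, $b\in\cC^\alpha$, $\sigma\in\cC^2$ with $\sigma\sigma^\top\succeq\lambda\I$ for some $\lambda>0$, and $(s_0,x_0)\in[0,1)\times\R^d$. Let $\bB$ satisfy $\mathbf A$\emph{(ii)}. Then some probability space with a complete filtration $(\bar\cF_t)$ carries a copy $(\bar W,\bar B,\bar\bB)$ of $(W,B,\bB)$ and continuous adapted processes $\bar X,\bar D$ with the following properties.
\begin{enumerate}[(i)]
\item $\bar W$ is an $(\bar\cF_t)$-Wiener process and $\bar\bB$ satisfies $\mathbf A$\emph{(ii)}.
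\item Almost surely, $\bar X$ is controlled and $\bar X_t=x_0+\bar D_t+\int_{s_0}^t\sigma(\bar X_r)\,d\bar B_r$ for all $t\in[s_0,1]$.
\item If continuous functions $f^m$ converge to $b$ in $\cC^\alpha$, then
\[
\sup_{t\in[s_0,1]}\Big|\bar D_t-\int_{s_0}^tf^m(\bar X_r)\,dr\Big|\to0
\]
in probability. The convergence is almost sure if $\sum_m\|f^m-b\|_{\cC^\alpha}^p<\infty$ for some $p\in[1,\infty)$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:strong} is proved in Section \ref{sec:Young}. Only Proposition \ref{prop:pathwise} depends on the regime, and Sections \ref{sec:rough} and \ref{sec:smooth} supply its proof in the two remaining cases. Theorem \ref{thm:weak} is proved in Section \ref{sec:weak}.

\begin{remark}
In the July 2022 version of \cite{DG24}, the convergence in (iii) is stated to be almost sure for every smooth sequence. The argument there gives convergence in probability, which is also the definition adopted in \cite{DGLL24}. The stronger wording is false in general, as the following example shows.

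Take $\alpha<0$, $b=0$, $\sigma=\I$, and $d=d_0>1/H$. Then $\bar D=0$, and the range of $\bar X$ is almost surely a compact Lebesgue null set. For $m\in\N$ consider the countably many sets $U$ that are finite unions of rational balls and have measure less than $1/m$. We can select finitely many of them so that, with probability at least $1-2^{-m}$, one of those selected contains the range. For each selected $U$ take a smooth $0\le f_U\le1$ that equals $1$ on $U$ and has support of measure less than $2/m$. Listed in order of increasing $m$, these functions tend to $0$ in every $L_q$ with $q<\infty$, and hence in $\cC^\alpha$. Yet almost surely $\int_{s_0}^1f_U(\bar X_r)\,dr=1-s_0$ for infinitely many terms of the list.
\end{remark}

\section{The Young case}\label{sec:Young}

Let Assumption $\mathbf A$ hold, and assume without loss of generality that $\alpha<1$. The following choice of exponents serves all three regimes. First fix $\gamma$ with
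\[
\tfrac12\vee(1-H)<\gamma<\big(1-(1-\alpha)H\big)\wedge(2H).
\]
Then fix $\beta\in(\lfloor H\rfloor,H)$ so close to $H$ that $\beta>1/2$ if $H>1/2$, and that
\begin{equation}\label{eq:exponents}
1-\beta<\gamma<2\beta,\qquad \theta:=(2\beta)\wedge(1+\alpha\beta)>(2-\alpha)H.
\end{equation}
Both choices are possible because $H>1/3$ and $\alpha>(1-1/(2H))\vee0$. Put $\rho=\beta\wedge\gamma$, so that $\rho+\gamma>1$. For an interval $I$ of length $|I|$ put
\[
\|Z\|_I=\sup_I|Z|+|I|^\rho[Z]_{\rho,I}.
\]

\subsection{A priori bounds}

\begin{definition}
A \emph{predictor} for a continuous process $X$ on $[s_0,1]$ is a family
\[
\hat X_{u,r}=\Xi_{u,r}+a_uB_r,\qquad s_0\le u\le r\le1,
\]
where $\Xi_{u,r}\in\R^d$ and $a_u\in\R^{d\times d_0}$ are $\cF_u$-measurable and continuous in the time variables, and $a_ua_u^\top\succeq\lambda\I$. Its \emph{error} is $e_{u,r}=X_r-\hat X_{u,r}$.
\end{definition}

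If $X$ solves \eqref{eq:main} with a drift $g$ in place of $b$, we write $D^X_t=\int_{s_0}^tg(X_r)\,dr$.

\begin{proposition}\label{prop:pathwise}
On $\Omega_H$, the following holds for solutions of \eqref{eq:main} with any initial data and any drifts of $\cC^\alpha$ norm at most $M$.
\begin{enumerate}[(i)]
\item Every solution satisfies $[X]_\rho\le C$. If solutions $X^n$ and their drifts $g^n$ converge uniformly to $X$ and $g$, then $X$ is a solution with drift $g$.
\item If the drift is smooth, the strong solution has a predictor with $[e]_\theta\le C$.
\item If $X,Y$ are solutions, possibly with different drifts, $Z=Y-X$, and $|I|\le h_0$, then
\[
[Z]_{\rho,I}\le C\big(\|Z\|_I+|I|^{\gamma-\rho}[D^Y-D^X]_{\gamma,I}\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof for $H\in(1/2,1)$]
(i) By \eqref{eq:Young} with $\eta'$ close to $H$, every solution lies in $\cC^\beta$. Taking $\eta=\eta'=\beta$ then gives $[X]_{\beta,I}\le C+C|I|^\beta[X]_{\beta,I}$. Thus $[X]_{\beta,I}\le C$ on intervals of length $h_0$, and hence on $[s_0,1]$. By \eqref{eq:Young} again,
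\begin{equation}\label{eq:Young-expansion}
|X_{u,r}-D^X_{u,r}-\sigma(X_u)B_{u,r}|\le C|r-u|^{2\beta}.
\end{equation}
Both bounds survive uniform limits. Summing \eqref{eq:Young-expansion} over partitions with vanishing mesh shows that the limit solves the equation.

(ii) With $g$ the drift, take $\hat X_{u,r}=X_u+g(X_u)(r-u)+\sigma(X_u)B_{u,r}$. The bound follows from \eqref{eq:Young-expansion} and $|D^X_{u,r}-g(X_u)(r-u)|\le C|r-u|^{1+\alpha\beta}$.

(iii) Let $F=\sigma(Y)-\sigma(X)$. By \eqref{eq:four} and (i), $\|F\|_I\le C\|Z\|_I$. Since $\rho+\beta>1$, \eqref{eq:Young} gives $|\int_u^rF\,dB|\le C\|Z\|_I|r-u|^\beta$ for $u<r$ in $I$. It remains to note that $Z_{u,r}=(D^Y-D^X)_{u,r}+\int_u^rF\,dB$ and $\rho\le\beta$.
\end{proof}

The rest of this section is valid for every $H$, given Proposition \ref{prop:pathwise}.

\subsection{Averaging and stability}

The next lemma is the main probabilistic estimate. It makes no reference to the equation, and its exponents need not be those fixed above.

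\begin{lemma}\label{lem:averaging}
Let $\nu>0$, $1/2<\gamma<1-\nu H$, and $\theta>(1+\nu)H$. Let $X$ be a continuous process on $[s_0,1]$ having a predictor with error $e$, and let $f\in\cC^1$. Then there is a random variable $\xi\geq0$, with $\|\xi\|_{L_p(\Omega)}\le N\sqrt p$ for all $p\ge1$, such that almost surely, for all $s<t$ in $[s_0,1]$,
\begin{equation}\label{eq:averaging}
\Big|\int_s^tf(X_r)\,dr\Big|\le\|f\|_{\cC^{-\nu}}\big(\xi\,|t-s|^\gamma+N[e]_{\theta,[s,t]}|t-s|\big).
\end{equation}
The constant $N$ depends only on $\nu,\gamma,\theta,H,\lambda$, and the dimensions.
\end{lemma}

\begin{proof}
Normalise $\|f\|_{\cC^{-\nu}}=1$. Choose $H'>H$ and $\gamma'>\gamma$ with $\gamma'<1-\nu H'$ and $\theta>(1+\nu)H'$, and put $\eps_k=2^{-k/H'}$. Then for every $c>0$
\begin{equation}\label{eq:series}
\sum_{k\ge0}\Big(2^{k\nu}\eps_k^{1-\gamma'}+2^{k(1+\nu)}\eps_k^\theta+2^{k\nu}\exp(-c4^k\eps_k^{2H})\Big)<\infty.
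\end{equation}
Fix $k$ and write $\eps=\eps_k$. For $r\ge s_0+\eps$ define
\[
\phi_r=f_k(\hat X_{r-\eps,r}),\qquad\bar\phi_r=\E^{r-\eps}\phi_r,\qquad m_r=\phi_r-\bar\phi_r,
\]
and let $m_r=0$ for smaller $r$. Then $|m_r|\le2\cdot2^{k\nu}$. Put $U^k_t=\int_0^tm_r\,dr$.

\emph{The pathwise part}. Let $u=r-\eps$. By \eqref{eq:LND}, $\bar\phi_r$ is the convolution of $f_k$ with $\mathcal N(0,c_H\eps^{2H}a_ua_u^\top)$, evaluated at $\Xi_{u,r}+a_u\E^uB_r$. We take the jointly measurable version given by this formula. The covariance dominates $\tau\I$ with $\tau=c_H\lambda\eps^{2H}$, so this Gaussian measure has $\mathcal N(0,\tau\I)$ as a convolution factor. Therefore $|\bar\phi_r|\le\|\cP_\tau f_k\|_\infty$. For $k\ge1$ and $s+\eps\le r\le t$, \eqref{eq:Bernstein} now gives
\[
|f_k(X_r)-m_r|\le|f_k(X_r)-\phi_r|+|\bar\phi_r|\le N2^{k(1+\nu)}\eps^\theta[e]_{\theta,[s,t]}+N2^{k\nu}\exp(-c4^k\eps^{2H}).
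\]
The rest of $[s,t]$, which is all of it when $k=0$, has length $\eps\wedge(t-s)\le\eps^{1-\gamma'}(t-s)^{\gamma'}$. There we use $|f_k(X_r)-m_r|\le3\cdot2^{k\nu}$. By \eqref{eq:series},
\begin{equation}\label{eq:pathwise-part}
\sum_{k\ge0}\Big|\int_s^tf_k(X_r)\,dr-U^k_{s,t}\Big|\le N|t-s|^\gamma+N[e]_{\theta,[s,t]}|t-s|.
\end{equation}

\emph{The martingale part}. Write
\[
U^k_{s,t}=\int_0^{\eps\wedge(t-s)}\sum_{i\ge0:\ s+v+i\eps\le t}m_{s+v+i\eps}\,dv.
\]
Each $m_r$ is $\cF_r$-measurable and satisfies $\E^{r-\eps}m_r=0$. For fixed $v$ the sum therefore consists of at most $1+(t-s)/\eps$ bounded martingale differences. By the Azuma--Hoeffding inequality \eqref{eq:Azuma}, Minkowski's inequality, and $\gamma'\in(1/2,1)$,
\[
\|U^k_{s,t}\|_{L_p(\Omega)}\le N\sqrt p\,2^{k\nu}\big(\eps\wedge(t-s)\big)\Big(1+\frac{t-s}{\eps}\Big)^{1/2}\le N\sqrt p\,2^{k\nu}\eps^{1-\gamma'}(t-s)^{\gamma'}.
\]
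Lemma \ref{lem:Kolmogorov} turns this into $\|[U^k]_\gamma\|_{L_p(\Omega)}\le N\sqrt p\,2^{k\nu}\eps_k^{1-\gamma'}$, which is summable by \eqref{eq:series}. Since $\sum_kf_k$ converges uniformly to $f$, the claim follows from \eqref{eq:pathwise-part} with $\xi=N+\sum_k[U^k]_\gamma$.
\end{proof}

We return to the exponents of \eqref{eq:exponents}. The stability estimate is deterministic, and asks for averaging along only one of the two solutions.

\begin{lemma}\label{lem:stability}
Let $\omega\in\Omega_H$. Let $Y$ be a solution on $[s_0,1]$ with drift $b$, and let $X$ be one with a smooth drift $g$, where $\|g\|_{\cC^\alpha}\le M$. Suppose that for some $\Lambda\ge1$
\begin{equation}\label{eq:Lambda}
\Big|\int_s^t\nabla g(X_r+z)\,dr\Big|\le\Lambda|t-s|^\gamma
\end{equation}
for all $s<t$ in $[s_0,1]$ and all $|z|\le\sup|Y-X|$. Then
\[
\sup_{[s_0,1]}|Y-X|\le\exp(C\Lambda^{1/\gamma})\big(|Y_{s_0}-X_{s_0}|+\|b-g\|_\infty\big).
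\]
\end{lemma}

\begin{proof}
Let $Z=Y-X$ and $T_{s,t}(z)=\int_s^t\big(g(X_r+z)-g(X_r)\big)\,dr$. Then $T_{s,t}(0)=0$, and by \eqref{eq:Lambda} the map $T_{s,t}$ is Lipschitz with constant $\Lambda|t-s|^\gamma$ on the ball of radius $\sup|Z|$. The Riemann sums of $G_{s,t}=T_{s,t}(Z_s)$ converge to the integral of $g(Y)-g(X)$. For $s\le u\le t$ in an interval $I$ we have
\[
|\delta G_{s,u,t}|=|T_{u,t}(Z_s)-T_{u,t}(Z_u)|\le\Lambda[Z]_{\rho,I}|t-s|^{\rho+\gamma}.
\]
Since $\rho+\gamma>1$, Lemma \ref{lem:sewing} gives $|\int_s^t(g(Y_r)-g(X_r))\,dr|\le N\Lambda\|Z\|_I|t-s|^\gamma$. Hence
\[
[D^Y-D^X]_{\gamma,I}\le N\Lambda\|Z\|_I+\|b-g\|_\infty.
\]
Take $I=[s,s+h]$ with $h\le h_0$. By Proposition \ref{prop:pathwise}(iii),
\[
\|Z\|_I\le|Z_s|+2h^\rho[Z]_{\rho,I}\le|Z_s|+C(h^\rho+\Lambda h^\gamma)\|Z\|_I+C\|b-g\|_\infty.
\]
After decreasing $h_0$, we have $C(h^\rho+\Lambda h^\gamma)\le1/2$ whenever $h\le h_0\Lambda^{-1/\gamma}$. Then $\sup_I|Z|\le2|Z_s|+C\|b-g\|_\infty$. Iterating this over at most $C\Lambda^{1/\gamma}$ consecutive intervals proves the claim.
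\end{proof}

\subsection{Strong existence and path-by-path uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $b^n=\cP_{4^{-n}}b$. These functions are smooth and satisfy
\[
\|b^n\|_{\cC^\alpha}\le M,\qquad\|\nabla b^n\|_{\cC^{\alpha-1}}\le N,\qquad\|\nabla^2b^n\|_\infty\le N4^n,\qquad\|b-b^n\|_\infty\le N2^{-n\alpha}.
\]
Consider the grids $\mathcal T_n=4^{-n}\Z\cap[0,1)$ and $\mathcal G_n=4^{-n}\Z^d\cap[-n,n]^d$. For $(u,x)\in\mathcal T_n\times\mathcal G_n$, let $X^{n,u,x}$ be the strong solution with drift $b^n$ started from $x$ at time $u$.

\emph{The event $\widehat\Omega$}. For $(u,x,z)\in\mathcal T_n\times\mathcal G_n\times\mathcal G_n$, apply Lemma \ref{lem:averaging} with $\nu=1-\alpha$ to $X^{n,u,x}$ and $f=\nabla b^n(\cdot+z)$, using the predictor from Proposition \ref{prop:pathwise}(ii). Let $\xi_n$ be the maximum of the resulting variables $\xi$. There are at most $L^n$ triples, where $L=L(d)$. Taking $p=n$ gives $\E\xi_n^n\le(LN\sqrt n)^n$, and so
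\[
\P(\xi_n>2LN\sqrt n)\le2^{-n}.
\]
By the Borel--Cantelli lemma, there is an event $\widehat\Omega\subset\Omega_H$ of probability one on which, for all $n\ge n_0(\omega)$,
\begin{equation}\label{eq:good}
\Big|\int_s^t\nabla b^n(X^{n,u,x}_r+z)\,dr\Big|\le C\sqrt n\,|t-s|^\gamma
\end{equation}
for all such triples and all $u\le s<t\le1$. Moving $z$ to a nearest point of $\mathcal G_n$ changes the integrand by at most $N$. So \eqref{eq:good} holds for all $|z|\le n$.

\emph{Uniqueness}. Fix $\omega\in\widehat\Omega$ and any $(s_0,x_0)$. For large $n$, let $s_n$ be the first point of $\mathcal T_n$ in $[s_0,1)$, let $x_n$ be a point of $\mathcal G_n$ nearest to $x_0$, and put $X^n=X^{n,s_n,x_n}$. Let $Y$ be any solution of \eqref{eq:main}. Proposition \ref{prop:pathwise}(i) gives $|Y_{s_n}-x_n|\le C4^{-n\rho}$ and $\sup_{[s_n,1]}|Y-X^n|\le C$. For large $n$ we can therefore apply Lemma \ref{lem:stability} on $[s_n,1]$ with $\Lambda=C\sqrt n$. Since $\gamma>1/2$, we obtain
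\begin{equation}\label{eq:convergence}
\sup_{[s_n,1]}|Y-X^n|\le\exp\big(Cn^{1/(2\gamma)}\big)\big(4^{-n\rho}+2^{-n\alpha}\big)\longrightarrow0.
\end{equation}
The sequence $X^n$ does not depend on $Y$, so there is at most one solution.

\emph{Existence}. Fix $\omega\in\widehat\Omega$. By Proposition \ref{prop:pathwise}(i) and the Arzel\`a--Ascoli theorem, the solutions with drifts $b^n$ started from $(s_0,x_0)$ converge along a subsequence to a solution $Y(\omega)$ of \eqref{eq:main}. Put $Y\equiv x_0$ off $\widehat\Omega$. By \eqref{eq:convergence}, for each $t>s_0$ the value $Y_t$ is the almost sure limit of the $\cF_t$-measurable variables $X^n_t$. Hence $Y$ is adapted.
\end{proof}

\section{The rough case}\label{sec:rough}

In this section $H\in(1/3,1/2]$ and $\mathbf A$(ii) holds.

\subsection{A priori bounds}

The following lemma is used for both theorems. For this reason it allows a general path $D$ in place of the drift integral.

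\begin{lemma}\label{lem:rough}
Let $\beta<H$, $1-\beta<\gamma<2\beta$, $\|\sigma\|_{\cC^2}\le M$, and $\omega\in\Omega_H$. Let $X$ and $D$ be paths on $[s_0,1]$ with $[D]_\gamma<\infty$. With $R$ and $A$ as in \eqref{eq:RA}, put $S_{s,t}=X_{s,t}-D_{s,t}-A_{s,t}$. The following are equivalent:
\begin{enumerate}[(a)]
\item $X$ is controlled and $X_{s,t}=D_{s,t}+\int_s^t\sigma(X_r)\,dB_r$ for all $s<t$;
\item $[S]_{\beta+\gamma}<\infty$.
\end{enumerate}
If they hold, then on every interval $I\subset[s_0,1]$
\begin{equation}\label{eq:rough-apriori}
[X]_{\beta,I}+[R]_{\gamma,I}+[S]_{\beta+\gamma,I}\le C\big(1+[D]_{\gamma,I}\big).
\end{equation}
\end{lemma}

\begin{proof}
Note that $\beta<\gamma$ and
\begin{equation}\label{eq:R}
R_{s,t}=D_{s,t}+\sigma_2(X_s)\bB_{s,t}+S_{s,t}.
\end{equation}
Under (b), this shows $[R]_\gamma<\infty$, so $X$ is controlled. Summing $S$ over partitions with vanishing mesh then gives (a).

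Now assume (a). Then $S_{s,t}=O(|t-s|^\mu)$ for some $\mu>1$, so again $[R]_\gamma<\infty$. Put $J_{s,u}=\int_0^1\nabla\sigma(X_s+vX_{s,u})\,dv$, so that $\sigma(X)_{s,u}=J_{s,u}X_{s,u}$. The identity for $\delta\bB$ gives
\begin{equation}\label{eq:deltaA}
\begin{split}
-\delta A_{s,u,t}&=Q_{s,u}B_{u,t}+\sigma_2(X)_{s,u}\bB_{u,t},\\
Q_{s,u}&=J_{s,u}R_{s,u}+\big(J_{s,u}-\nabla\sigma(X_s)\big)\sigma(X_s)B_{s,u}.
\end{split}
\end{equation}
Take all seminorms on $I$. We have $[X]_\beta\le[R]_\gamma+C$. Since $\gamma<2\beta$, we also have $[Q]_\gamma+[\sigma_2(X)]_\beta\le C([R]_\gamma+[X]_\beta)$. Lemma \ref{lem:sewing} and \eqref{eq:R} therefore give
\[
[S]_{\beta+\gamma}\le C\big(1+[R]_\gamma\big),\qquad[R]_\gamma\le[D]_\gamma+C+|I|^\beta[S]_{\beta+\gamma}.
\]
This proves \eqref{eq:rough-apriori} when $|I|\le h_0$. For $s,t\in I$ with $t-s>h_0$, adding up short increments gives $|X_{s,t}|\le C(1+[D]_{\gamma,I})$. The same bound for $R_{s,t}$ and $S_{s,t}$ follows from their definitions. So \eqref{eq:rough-apriori} holds for every $I$, and (b) follows.
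\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pathwise} for $H\in(1/3,1/2]$]
Here $\rho=\beta$ and $\sigma\in\cC^3$. Since $[D^X]_1\le M$, the left side of \eqref{eq:rough-apriori} is at most $C$ for every solution. This gives (i), because the bound on $S$ survives uniform limits. For (ii) take $\hat X_{u,r}=X_u+\sigma(X_u)B_{u,r}$. Its error is $R$, and $[R]_{2\beta}\le C$ by \eqref{eq:R}.

For (iii), let $\Delta$ denote a quantity computed for $Y$ minus the same quantity computed for $X$. Take all seminorms on $I$ and put $z=\sup_I|Z|$. By the definition of $R$,
\begin{equation}\label{eq:Zbeta}
[Z]_\beta\le|I|^{\gamma-\beta}[\Delta R]_\gamma+Cz.
\end{equation}
We have $|\Delta J_{s,u}|\le Cz$. Applying \eqref{eq:four} to $\sigma_2$ and to $\nabla\sigma$, both of which lie in $\cC^2$, we get
\[
\big|\Delta\big(\sigma_2(X)_{s,u}\big)\big|+\big|\Delta\big(J_{s,u}-\nabla\sigma(X_s)\big)\big|\le C\big(z+[Z]_\beta\big)|u-s|^\beta.
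\]
Together with \eqref{eq:deltaA}, \eqref{eq:Zbeta}, and the a priori bounds, this yields
\[
|\delta(\Delta A)_{s,u,t}|\le C\big(z+[\Delta R]_\gamma\big)|t-s|^{\beta+\gamma}.
\]
By Lemma \ref{lem:sewing}, $[\Delta S]_{\beta+\gamma}\le C(z+[\Delta R]_\gamma)$. Then \eqref{eq:R} gives
\[
[\Delta R]_\gamma\le[\Delta D]_\gamma+Cz+C|I|^\beta[\Delta R]_\gamma.
\]
For $|I|\le h_0$ the last term can be absorbed. Substituting the result into \eqref{eq:Zbeta} proves (iii).
\end{proof}

\subsection{Weak existence for distributional drift}\label{sec:weak}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
We choose new exponents. Fix $\nu>0$ with $-\alpha<\nu<1/(2H)-1/2$. Then $\nu<1$ and $(1+\nu)H<1-\nu H$, so there is $\gamma$ with
\[
\big((1+\nu)H\big)\vee(1-H)<\gamma<(1-\nu H)\wedge(2H).
\]
Fix $\beta<H$ with $1-\beta<\gamma<2\beta$. Now Lemma \ref{lem:rough} applies, and so does Lemma \ref{lem:averaging} with $\theta=\gamma$.

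Let $b^n=\cP_{4^{-n}}b$ and $\sigma^n=\cP_{4^{-n}}\sigma$. Then $b^n\to b$ in $\cC^{-\nu}$, $\sigma^n\to\sigma$ in $\cC^1$, and $\sigma^n$ is bounded in $\cC^2$. After halving $\lambda$ and discarding finitely many $n$, we also have $\sigma^n(\sigma^n)^\top\succeq\lambda\I$. Let $X^n$ be the strong solution with coefficients $b^n,\sigma^n$. Let $D^n$ be its drift integral, and define $R^n,S^n$ as in Lemma \ref{lem:rough}, with $\sigma^n$ in place of $\sigma$. The constants below do not depend on $n$.

\emph{Uniform bounds}. The predictor $X^n_u+\sigma^n(X^n_u)B_{u,r}$ has error $R^n$. Lemma \ref{lem:averaging} with $f=b^n$, combined with \eqref{eq:rough-apriori}, gives variables $\xi_n$ with $\|\xi_n\|_{L_p(\Omega)}\le N\sqrt p$ such that for every $I$
\[
[D^n]_{\gamma,I}\le N\xi_n+C|I|^{1-\gamma}\big(1+[D^n]_{\gamma,I}\big).
\]
Since $D^n$ is Lipschitz, the term $[D^n]_{\gamma,I}$ on the right is finite, and it can be absorbed when $|I|\le h_0$. Adding over such intervals and using \eqref{eq:rough-apriori}, we get
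\begin{equation}\label{eq:weak-apriori}
[D^n]_\gamma+[X^n]_\beta+[R^n]_\gamma+[S^n]_{\beta+\gamma}\le V_n:=C(1+\xi_n).
\end{equation}
Now let $f$ be smooth and apply Lemma \ref{lem:averaging} to $b^n-f$. By \eqref{eq:weak-apriori}, with the same $C$,
\begin{equation}\label{eq:weak-drift}
\Big\|C^{-1}\sup_t\Big|D^n_t-\int_{s_0}^tf(X^n_r)\,dr\Big|\,\Big\|_{L_p(\Omega)}\le N\sqrt p\,\|b^n-f\|_{\cC^{-\nu}}.
\end{equation}

\emph{Passage to the limit}. By \eqref{eq:weak-apriori}, the tuples $(W,B,\bB,X^n,D^n,C,V_n)$ are tight, where spaces of continuous functions carry the locally uniform topology. By the theorems of Prokhorov and Skorokhod, copies of them converge almost surely along a subsequence to some $(\bar W,\bar B,\bar\bB,\bar X,\bar D,\bar C,\bar V)$. The triple $(\bar W,\bar B,\bar\bB)$ has the law of $(W,B,\bB)$.

Let $\bar\cF_t$ be generated by the null sets, the increments of $\bar W$ before time $t$, and the values of $\bar B,\bar\bB,\bar X,\bar D$ up to time $t$. For each $n$, the corresponding variables are independent of the increments of $W$ after $t$. Independence is preserved under convergence in law, so (i) holds.

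The bounds $[D^n]_\gamma\le V_n$ and $[S^n]_{\beta+\gamma}\le V_n$ pass to the limit, because $\sigma^n\to\sigma$ in $\cC^1$. Hence (ii) follows from Lemma \ref{lem:rough}.

Finally, \eqref{eq:weak-drift} and Fatou's lemma give, for smooth $f$,
\[
\Big\|\bar C^{-1}\sup_t\Big|\bar D_t-\int_{s_0}^tf(\bar X_r)\,dr\Big|\,\Big\|_{L_p(\bar\Omega)}\le N\sqrt p\,\|b-f\|_{\cC^{-\nu}}.
\]
This extends to continuous $f\in\cC^{-\nu}$ by Fatou's lemma again. Indeed, for compactly supported mollifiers $\varphi_j$, the smooth functions $f*\varphi_j$ converge to $f$ locally uniformly, and $\limsup_j\|b-f*\varphi_j\|_{\cC^{-\nu}}\le\|b-f\|_{\cC^{-\nu}}$. Since $\bar C$ is finite and $\cC^\alpha$ embeds into $\cC^{-\nu}$, both claims in (iii) follow.
\end{proof}

\section{The smooth case}\label{sec:smooth}

Let $H\in(1,\infty)\setminus\N$, with the exponents of Section \ref{sec:Young}. Here $\rho=\gamma$, $\theta=1+\alpha\beta$, and $\sigma$ is only bounded and Lipschitz.

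\begin{proof}[Proof of Proposition \ref{prop:pathwise} for $H>1$]
Since $|\dot B|\le K$, every solution satisfies $|\dot X|\le C$, and one can pass to uniform limits in the equation. This is (i). Part (iii) follows from
\[
|Z_{u,r}|\le|(D^Y-D^X)_{u,r}|+C|r-u|\sup_I|Z|,\qquad u,r\in I.
\]

For (ii), let $g$ be the smooth drift and fix $u<r$, with $h=r-u$. Let $P$ be the Taylor polynomial of $B$ at $u$ of degree $\lfloor H\rfloor$. It is $\cF_u$-measurable, and on $[u,r]$ we have $|\dot P|\le C$ and $|\dot B-\dot P|\le Ch^{\beta-1}$. Let $\tilde X$ solve the equation with Lipschitz coefficients
\[
\tilde X_t=X_u+\int_u^t\big(g(\tilde X_v)+\sigma(\tilde X_v)\dot P_v\big)\,dv.
\]
Then $\tilde X$ is $\cF_u$-measurable and depends continuously on $u$. Hence
\[
\hat X_{u,r}=\tilde X_r+\sigma(X_u)(B_r-P_r)
\]
is a predictor.

Let $y=\sup_{[u,r]}|X-\tilde X|$. Both $g$ and $\sigma$ have $\cC^\alpha$ norm at most $N$, so subtracting the two equations gives $y\le Chy^\alpha+Ch^\beta$. Thus either $y\le2Ch^\beta$ or $y\le(2Ch)^{1/(1-\alpha)}$. Since $1/(1-\alpha)>2H>\beta$, in both cases $y\le Ch^\beta$. Finally,
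\[
e_{u,r}=\int_u^r\Big(g(X_v)-g(\tilde X_v)+\big(\sigma(X_v)-\sigma(\tilde X_v)\big)\dot P_v+\big(\sigma(X_v)-\sigma(X_u)\big)(\dot B_v-\dot P_v)\Big)\,dv.
\]
Therefore $|e_{u,r}|\le Ch(y^\alpha+y+h^\beta)\le Ch^{1+\alpha\beta}$.
\end{proof}

\appendix
\section{Technical tools}

We collect the textbook facts used above. The first is the deterministic sewing lemma \cite[Lemma 4.2]{FH20}.

\begin{lemma}\label{lem:sewing}
Suppose that $[G]_{\eta,I}<\infty$ for some $\eta>0$, and that $|\delta G_{s,u,t}|\le\Gamma|t-s|^\mu$ for some $\mu>1$ and all $s\le u\le t$ in $I$. Then the Riemann sums of $G$ over $[s,t]\subset I$ converge as the mesh tends to zero, and their limit differs from $G_{s,t}$ by at most $N(\mu)\Gamma|t-s|^\mu$.
\end{lemma}

For $F\in\cC^2$, the fundamental theorem of calculus gives
\begin{equation}\label{eq:four}
\begin{split}
&|F(y')-F(y)-F(x')+F(x)|\\
&\qquad\le N\|F\|_{\cC^2}\Big(|y'-y-x'+x|+|x'-x|\big(|y-x|+|y'-x'|\big)\Big).
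\end{split}
\end{equation}
For $k\ge1$ and $\tau>0$, Littlewood--Paley blocks satisfy \cite[Lemmas 2.1 and 2.4]{BCD11}
\begin{equation}\label{eq:Bernstein}
\|\nabla f_k\|_\infty\le N2^k\|f_k\|_\infty,\qquad\|\cP_\tau f_k\|_\infty\le N\exp(-c4^k\tau)\|f_k\|_\infty.
\end{equation}
If $\zeta_1,\dots,\zeta_n$ are martingale differences in a Euclidean space with $|\zeta_i|\le a$, then the Azuma--Hoeffding inequality \cite{Azu67}, applied to each coordinate, gives
\begin{equation}\label{eq:Azuma}
\|\zeta_1+\dots+\zeta_n\|_{L_p(\Omega)}\le Na\sqrt{pn},\qquad p\ge1.
\end{equation}
The last fact is Kolmogorov's criterion, with the dependence on $p$ recorded.

\begin{lemma}\label{lem:Kolmogorov}
Let $0<\gamma<\gamma'\le1$. Let $U$ be a continuous process on $[0,1]$ such that $\|U_{s,t}\|_{L_p(\Omega)}\le a\sqrt p\,|t-s|^{\gamma'}$ for all $s<t$ and $p\ge1$. Then $\|[U]_\gamma\|_{L_p(\Omega)}\le N(\gamma,\gamma')\,a\sqrt p$ for all $p\ge1$.
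\end{lemma}

\begin{proof}
Dyadic chaining gives $[U]_\gamma\le N\sum_{l\ge0}2^{l\gamma}\max_{0\le i<2^l}|U_{i2^{-l},(i+1)2^{-l}}|$. The $l$-th term has $L_p(\Omega)$ norm at most $a\sqrt p\,2^{l(\gamma+1/p-\gamma')}$. This proves the claim for $p\ge2/(\gamma'-\gamma)$, and Jensen's inequality covers smaller $p$.
\end{proof}

\end{document}
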